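\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\subjclass[2020]{14C30, 14F10, 14M25, 32S35}

\begin{abstract}
Kim and Venkatesh expressed the cohomology of the graded de Rham complex of the intersection cohomology Hodge module of a toric variety through the stalks of the intersection complex. We give a short proof of their theorem. It rests on two computations with monomial differential forms on a toric resolution, followed by a parity argument.
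\end{abstract}

\title[A short proof of the Kim--Venkatesh formula]{A short proof of the Kim--Venkatesh formula for the intersection cohomology Hodge module of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A toric variety is determined by a fan, and one would like to read its invariants off that fan. For the intersection complex $\IC_X$ this is classical. Its stalks obey the recursion studied by Stanley \cite{Sta}, as proved by Denef--Loeser \cite{DL} and Fieseler \cite{Fie} following unpublished work of Bernstein, Khovanskii and MacPherson. Later, de Cataldo--Migliorini--Musta\c{t}\u{a} \cite{dCMM} treated proper toric maps, and Saito \cite{Sai20} lifted the description of the stalks to Hodge modules.

The Hodge module $\IC_X^H$ also has coherent invariants, the graded pieces $\gr_k\DR_X\IC_X^H$ of its de Rham complex. Kim and Venkatesh \cite{KV} computed their cohomology sheaves degree by degree, and Maxim and Sch\"urmann \cite{MS} obtained a related formula in equivariant $K$-theory. The purpose of this paper is to give a simpler proof of the theorem of \cite{KV}.

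Let $X$ be the $n$-dimensional affine toric variety of a cone $\sigma$, and let $M$ be its character lattice. A face $\tau$ of dimension $d_\tau$ determines an orbit $O_\tau$, its closure $S_\tau$, and the set of characters
\[ \tau_\circ^*=\{u\in\sigma^\vee\cap M : \sigma\cap u^\perp=\tau\}. \]
For faces $\mu\subset\tau$, a point $x_\tau\in O_\tau$ and $u\in\tau^*_\circ$, we compare two generating functions:
\begin{align*}
\tH_{\mu,\tau}(q)&=q^{n-d_\tau}\sum_j\dim\cH^j(\IC_{S_\mu})_{x_\tau}\,q^j,\\
\dR_{\mu,\tau}(K,L)&=\sum_{k,l}\dim\big(\cH^l\gr_k\DR_X\IC^H_{S_\mu}\big)_u\,K^kL^l.
\end{align*}
The subscript $u$ denotes the global sections of degree $u$. We write $[f]_{<0}$ for the sum of the terms of negative degree in a Laurent polynomial $f(q)$.

\begin{theo}[Main Theorem = {\cite[Theorems 1.1 and 4.1]{KV}}]\label{theo:main}
For all faces $\mu\subset\tau$ and every $u\in\tau_\circ^*$,
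\begin{equation}\label{eq:main}
\dR_{\mu,\tau}(K,L)=\tH_{\mu,\tau}(K^{-\frac12}L)\,K^{\frac{d_\mu-d_\tau}{2}}\,(K^{-1}+L^{-1})^{n-d_\tau}.
\end{equation}
Both sides can be computed from $n$ and the graded poset of faces of $\sigma$. Namely, $\tH_{\mu,\mu}=1$, and for $\mu\subsetneq\tau$,
\begin{equation}\label{eq:rec}
\tH_{\mu,\tau}(q)=\Big[\sum_{\mu\subset\nu\subsetneq\tau}(q^{-1}-q)^{d_\tau-d_\nu}\,\tH_{\mu,\nu}(q^{-1})\Big]_{<0}.
\end{equation}
\end{theo}

Here is the idea. Let $Y\to X$ be a projective toric resolution. The modules to be computed are direct summands of the modules $H^i(Y,\Omega_Y^p)$. We do not determine these larger modules, or the other summands. We only check two properties that every summand inherits. First, the part of degree $u$ is unchanged when $\chi^u$ is inverted, because invariant forms have at most simple poles. This reduces \eqref{eq:main} to the case where $\sigma$ is full-dimensional and $u=0$. Second, in that case $H^i(Y,\Omega^p_Y)_0=0$ for $i\neq p$. The invariant part of the Hodge to de Rham spectral sequence of $\IC^H_X$ then degenerates by parity, and this gives \eqref{eq:main}. The same parity gives \eqref{eq:rec}.

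\begin{rema}
There are two proofs of \eqref{eq:main} in \cite{KV}. The first uses the Ishida complex, a shelling of the barycentric subdivision, and a description of all summands in the decomposition theorem. The second \cite[Appendix B]{KV}, suggested by the referee of that paper, is the simplest earlier proof that we know. It has three steps.
\begin{enumerate}[(a)]
\item The restriction of $\IC^H_X$ to each orbit is split into Tate twists. This uses the decomposition theorem, base change for mixed Hodge modules, and the purity theorem \cite[Theorem A]{dCMM}.
\item The graded de Rham complex of $j_!\QQ^H_{O_\tau}$ is computed. This uses logarithmic forms on a resolution, rationality of toric singularities, and the compatibility of Saito's duality with Grothendieck duality.
\item The pieces are assembled by induction over the skeleta of $X$.
\end{enumerate}
Our proof of \eqref{eq:main} keeps the resolution and the decomposition theorem. In place of \cite[Theorem A]{dCMM}, it uses only the cell decomposition from which that theorem is derived. The other tools in (a)--(c) are not needed, since the stalks enter through the algebraic de Rham theorem. In particular, we use no weights, and we never restrict a Hodge module to a closed subset, extend it by zero, or dualize it. The algorithm in \cite{KV} also requires the toric form of the decomposition theorem and the Betti numbers of the fibers of a subdivision. Neither is needed for \eqref{eq:rec}.
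\end{rema}

\begin{rema}
Our contribution is the route; the toric ingredients are known. Lemma \ref{lemm:poles} reformulates Danilov's description of forms on toric varieties \cite{Dan}, and similar degreewise reductions appear in \cite{Mav} and \cite[Section 3]{KV}. The analogue of Lemma \ref{lemm:diag} for complete varieties is in \cite{Dan}. For subdivisions of a cone, see Mavlyutov \cite[Section 1]{Mav} and \cite[Proposition 3.2]{KV}. We prove it using the Bia\l ynicki-Birula cells, as in \cite[Section 5.2]{Ful} and \cite[Section 3]{dCMM}. Transferring a property from a resolution to the summand $\IC^H_X$ is a standard device, applied to stalks in \cite[Lemma B.1]{KV}. Finally, \eqref{eq:rec} is Stanley's recursion in a different normalization, and the approach to it by equivariant cohomology comes from \cite{Fie,BL,BBFK}.
\end{rema}

\section{Preliminaries}

\subsection{Hodge modules}
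Let $X$ be an irreducible affine variety of dimension $n$, embedded as a closed subvariety of $A=\CC^r$. The Hodge module $\IC_X^H$ has an underlying regular holonomic $\cD_A$-module $\cM$ with a good filtration $F_\bullet$. The de Rham complex of $\cM$ inherits a filtration that is exhaustive and bounded below. Its graded pieces define objects $\gr_k\DR_X\IC^H_X$ of $D^b_{\rm coh}(X)$ that are independent of the embedding. We use the conventions of \cite{KV}, so that $\gr_{-p}\DR_X\IC^H_X=\Omega^p_X[n-p]$ when $X$ is smooth. Put
\[ C=\Gamma(A,\DR_A\cM),\qquad G^l_k(X)=H^l(\gr_kC)=\Gamma\big(X,\cH^l\gr_k\DR_X\IC^H_X\big). \]
We need four general facts, none of which concerns toric varieties. In the first two, $\pi\colon Y\to X$ is a projective resolution and $\cE=\pi_*\QQ^H_Y[n]$.

\begin{enumerate}[(H1)]
\item (Decomposition theorem, \cite{Sai88} and \cite[Section 4.5]{Sai90}.) We have $\cE\simeq\bigoplus_j(\cH^j\cE)[-j]$, and $\IC^H_X$ is the summand of $\cH^0\cE$ with strict support $X$.
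\item (Direct images, \cite[2.3.7]{Sai88}.) There is a natural isomorphism
\[ \gr_{-p}\DR_X\cE\simeq\mathbf{R}\pi_*\Omega^p_Y[n-p]. \]
\item (Smooth factors, \cite{Sai90}.) If $O$ is smooth of dimension $e$, then the filtered $\cD$-module of $\IC^H_{X\times O}$ is $(\cM,F)\boxtimes\cO_O$. Hence
\[ \gr_k\DR\IC^H_{X\times O}\simeq\bigoplus_{i=0}^e\big(\gr_{k+i}\DR\IC^H_X\big)\boxtimes\Omega^i_O[e-i]. \]
\item (Algebraic de Rham theorem, \cite[Theorem 7.1.1]{HTT}.) There is a natural isomorphism $H^l(C)\simeq H^l(X,\IC_X)\otimes\CC$.
\end{enumerate}

\subsection{Toric varieties}
Our references are \cite{Ful} and \cite{CLS}. From now on $X=\Spec R$, where $R=\CC[\sigma^\vee\cap M]$ and $\sigma\subset N_\RR$ is a strongly convex rational polyhedral cone. Let $T$ be the torus. We embed $X$ in $A$ by nontrivial characters generating $R$. Then $T$ acts on $A$ and on $(\cM,F)$. Thus $C$ is a filtered complex of $M$-graded vector spaces, and each $G^l_k(X)$ is a finitely generated $M$-graded $R$-module. This is the grading in Theorem \ref{theo:main}.

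For $u\in\tau^*_\circ$, the affine open set of the face $\tau$ is $U_\tau=\{\chi^u\neq0\}$. Let $V_\tau$ be the toric variety of $\tau$ regarded as a cone in its own span, and let $T_\tau$ be its torus. A splitting of the lattice gives compatible isomorphisms
\begin{equation}\label{eq:product}
U_\tau\simeq V_\tau\times O_\tau,\qquad T\simeq T_\tau\times O_\tau .
\end{equation}
Here $\IC_{U_\tau}$ is the pullback of $\IC_{V_\tau}[n-d_\tau]$. So, if $o_\tau$ denotes the fixed point of $V_\tau$, then
\begin{equation}\label{eq:stalk}
\tH_{0,\tau}(q)=\sum_j\dim\cH^j(\IC_{V_\tau})_{o_\tau}\,q^j=\sum_j\dim H^j(V_\tau,\IC_{V_\tau})\,q^j.
\end{equation}
The second equality holds because a one-parameter subgroup in the relative interior of $\tau$ contracts $V_\tau$ to $o_\tau$, making $V_\tau$ the open cone over the link of $o_\tau$. For $\tau\neq0$, the support condition for $\IC_{V_\tau}$ says that $\tH_{0,\tau}$ involves only negative powers of $q$.

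We fix a projective toric resolution $\pi\colon Y\to X$ \cite[Theorem 11.1.9]{CLS}.

\subsection{The graded summand}
Facts (H1) and (H2) give the following lemma at once for ungraded modules. The proof only checks the grading.

\begin{lemm}\label{lemm:summand}
The graded $R$-module $G^l_{-p}(X)$ is a direct summand of $H^{n+l-p}(Y,\Omega^p_Y)$.
\end{lemm}

\begin{proof}
Let $\cE_{\le0}$ be the truncation of $\cE$. The morphisms $\cE\leftarrow\cE_{\leq0}\to\IC^H_X$ are canonical, so they commute with the action of each element of $T$. By (H1), the first has a left inverse and the second has a right inverse. Applying $\cH^l\gr_{-p}\DR_X$ and (H2), we get $T$-equivariant maps of finitely generated $R$-modules
\[ H^{n+l-p}(Y,\Omega^p_Y)\hookleftarrow B\twoheadrightarrow G^l_{-p}(X), \]
both split. The submodule $B$ is $T$-stable, hence graded. The components of degree zero of the two splittings are again splittings.
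\end{proof}

\section{Differential forms on a toric resolution}

This section contains the two computations on $Y$. They involve no Hodge theory.

\begin{lemm}\label{lemm:poles}
For $u\in\sigma^\vee\cap M$, the localization map
\[ H^i(Y,\Omega^p_Y)\to H^i(Y,\Omega^p_Y)[\chi^{-u}] \]
is bijective in degree $u$.
\end{lemm}

\begin{proof}
Use the \v{C}ech complex of a cover by invariant affine open sets. It suffices to show, for each invariant affine open $W\subset Y$, that a $p$-form of degree $u$ which is regular on $W\cap\{\chi^u\neq0\}$ is regular on $W$. Such a form is $\chi^u\alpha$ with $\alpha$ invariant. In toric coordinates $z_1,\dots,z_n$ on $W$, the form $\alpha$ is a constant linear combination of wedge products of the $dz_j/z_j$, so its poles are at most simple. Therefore $\chi^u\alpha$ has no pole along any component of $\{\chi^u=0\}$.
\end{proof}

\begin{lemm}\label{lemm:diag}
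If $\sigma$ is full-dimensional, then $H^i(Y,\Omega^p_Y)_0=0$ for $i\neq p$.
\end{lemm}

\begin{proof}
Since $\pi$ is projective, the fan of $Y$ is the normal fan of a polyhedron $P\subset M_\RR$ with recession cone $\sigma^\vee$ \cite[Section 7.2]{CLS}. Choose $v$ in the interior of $\sigma$ taking distinct values on the vertices of $P$. It is positive on $\sigma^\vee\setminus\{0\}$, so on each face of $P$ it attains its minimum at a single vertex.

A vertex $w$ gives a chart $Y_w\simeq\CC^n$, the union of the orbits whose faces contain $w$. Its coordinates are $z_j=\chi^{e_j}$, where the primitive edge vectors $e_1,\dots,e_n$ at $w$ form a basis of $M$. Number them so that $v$ is negative on $e_1,\dots,e_c$ and positive on the rest. Let $Y_{<w}$ be the union of the charts of the vertices at which $v$ is smaller than at $w$, and put $Y_{\le w}=Y_{<w}\cup Y_w$. Then $Z=Y_{\le w}\setminus Y_{<w}$ is the union of the orbits whose faces have $w$ as lowest vertex. These are the faces through $w$ that contain none of the first $c$ edges, so
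\[ Z=\{z_1=\dots=z_c=0\}\subset Y_w. \]
By excision, we have an exact sequence of graded vector spaces
\[ H^i_Z(\CC^n,\Omega^p)\to H^i(Y_{\le w},\Omega^p)\to H^i(Y_{<w},\Omega^p). \]
The first term vanishes unless $i=c$. For $i=c$ it has the usual monomial basis
\begin{equation}\label{eq:basis}
z_1^{a_1}\cdots z_n^{a_n}\,dz_I,\qquad |I|=p,\quad a_1,\dots,a_c<0,\quad a_{c+1},\dots,a_n\geq0.
\end{equation}
Such a monomial is invariant only if $a_j=-1$ for $j\in I$ and $a_j=0$ otherwise. This forces $I=\{1,\dots,c\}$, and hence $p=c=i$. Thus the first term has no invariants for $i\ne p$. The lemma follows by adding the charts one at a time, starting from the empty set.
\end{proof}

\section{The graded de Rham complex}

We first treat degree zero for a full-dimensional cone, and then deduce the theorem.

\begin{lemm}\label{lemm:zero}
If $\sigma$ is full-dimensional, then all exponents in $\tH_{0,\sigma}$ are congruent to $n$ modulo $2$, and
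\[ \sum_{k,l}\dim G^l_k(X)_0\,K^kL^l=K^{-\frac n2}\,\tH_{0,\sigma}(K^{-\frac12}L). \]
\end{lemm}

\begin{proof}
The connected group $T$ acts trivially on $H^l(X,\IC_X)$. By (H4), the invariant subcomplex $C_0$ therefore has the same cohomology as $C$. By \eqref{eq:stalk}, this cohomology has Poincar\'e polynomial $\tH_{0,\sigma}$.

The spectral sequence of the filtered complex $C_0$ converges to $H^*(C_0)$, and its first page consists of the spaces $H^l(\gr_kC_0)=G^l_k(X)_0$. By Lemmas \ref{lemm:summand} and \ref{lemm:diag}, these vanish unless $l=-2k-n$. Every differential changes the parity of $l$, so every differential is zero. Hence $H^l(C_0)=0$ when $l+n$ is odd, and $H^l(C_0)\simeq G^l_{-(l+n)/2}(X)_0$ when $l+n$ is even. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The variety $S_\mu$ is affine toric with character lattice $M\cap\mu^\perp$, and its faces correspond to the faces $\tau\supset\mu$. Passing from $X$ to $S_\mu$ lowers $n$ and each $d_\tau$ by $d_\mu$. It changes neither $\tau^*_\circ$ nor the two generating functions. So we may assume that $\mu=0$.

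\textbf{Step 1: the formula.} Let $u\in\tau^*_\circ$ and $e=n-d_\tau$. We have
\[ G^l_k(X)_u\;\simeq\;G^l_k(U_\tau)_u\;\simeq\;G^l_k(U_\tau)_0\;\simeq\;\bigoplus_{i=0}^eG^{l+e-i}_{k+i}(V_\tau)_0\otimes{\textstyle\bigwedge^i}\CC^e . \]
The first isomorphism is Lemma \ref{lemm:poles} for the summand in Lemma \ref{lemm:summand}, since $G^l_k(U_\tau)=G^l_k(X)[\chi^{-u}]$. The second is division by the unit $\chi^u$. The third is (H3) applied to \eqref{eq:product}, with $\bigwedge^i\CC^e$ the space of invariant $i$-forms on $O_\tau$. Now Lemma \ref{lemm:zero} for $V_\tau$, together with \eqref{eq:stalk}, gives
\[ \dR_{0,\tau}(K,L)=K^{-\frac{d_\tau}2}\,\tH_{0,\tau}(K^{-\frac12}L)\sum_{i=0}^e\binom ei K^{-i}L^{-(e-i)}. \]
This is \eqref{eq:main}.

\textbf{Step 2: the recursion.} By \eqref{eq:stalk}, we have $\tH_{0,0}=1$, and we may replace $X$ by $V_\tau$. So let $\tau=\sigma$ be full-dimensional, with $n>0$. We compute the Poincar\'e series of the equivariant cohomology $H^*_T(X,\IC_X)$ (see \cite{BL}) in two ways.

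The spectral sequence $H^*(BT)\otimes H^*(X,\IC_X)\Rightarrow H^*_T(X,\IC_X)$ degenerates by the parity in Lemma \ref{lemm:zero}. So the series is $\tH_{0,\sigma}(q)/(1-q^2)^n$.

For a face $\nu$, Verdier duality shows that $H^*_{\{o_\nu\}}(V_\nu,\IC_{V_\nu})$ has Poincar\'e polynomial $\tH_{0,\nu}(q^{-1})$. By \eqref{eq:product}, the equivariant cohomology with supports in $O_\nu$ is
\[ H^j_{T,O_\nu}(U_\nu,\IC_{U_\nu})\simeq H^{j+n-d_\nu}_{T_\nu,\{o_\nu\}}(V_\nu,\IC_{V_\nu}). \]
The same degeneration shows that its series is $q^{d_\nu-n}\,\tH_{0,\nu}(q^{-1})/(1-q^2)^{d_\nu}$. All exponents here are congruent to $n$ modulo $2$.

Now build $X$ by adding the orbits $O_\nu$ in order of increasing $d_\nu$. Each partial union is open in $X$, and the orbit added last is closed in it, with open neighborhood $U_\nu$. By induction and parity, all connecting maps in the resulting long exact sequences vanish. Therefore
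\[ \frac{\tH_{0,\sigma}(q)}{(1-q^2)^n}=\sum_{\nu\subset\sigma}\frac{q^{d_\nu-n}\,\tH_{0,\nu}(q^{-1})}{(1-q^2)^{d_\nu}}, \]
or equivalently
\[ \tH_{0,\sigma}(q)-\tH_{0,\sigma}(q^{-1})=\sum_{\nu\subsetneq\sigma}(q^{-1}-q)^{n-d_\nu}\,\tH_{0,\nu}(q^{-1}). \]
Since $\tH_{0,\sigma}(q)$ involves only negative powers of $q$, taking $[\ \cdot\ ]_{<0}$ gives \eqref{eq:rec}.
\end{proof}

\begin{rema}
The sets $\tau^*_\circ$ partition $\sigma^\vee\cap M$, and $G^l_k(X)_u=0$ in all other degrees. To see this, we may assume by (H3) that $\sigma$ is full-dimensional. If $u\notin\sigma^\vee$, choose $v$ in the proof of Lemma \ref{lemm:diag} with $\langle u,v\rangle<0$. The degree of every monomial in \eqref{eq:basis} pairs nonnegatively with $v$. Hence $H^i(Y,\Omega^p_Y)_u=0$ for all $i$ and $p$, and Lemma \ref{lemm:summand} applies.
\end{rema}

\appendix
\section{Explicit formulas}

We run the recursion \eqref{eq:rec} for a face $\tau$ of dimension at most $4$. Let $m$ be the number of rays of $\tau$, and put $z=q^{-1}-q$. Then
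\[
\tH_{0,\tau}(q)=\begin{cases}
[z]_{<0}=q^{-1} & \text{if } d_\tau=1,\\
[z^2+2zq]_{<0}=q^{-2} & \text{if } d_\tau=2,\\
[z^3+mz^2q+mzq^2]_{<0}=q^{-3}+(m-3)q^{-1} & \text{if } d_\tau=3,\\
[z^4+mz^3q]_{<0}=q^{-4}+(m-4)q^{-2} & \text{if } d_\tau=4.
\end{cases}
\]
In the last line we omitted the faces of dimensions $2$ and $3$, which contribute no negative powers of $q$. In all four cases, \eqref{eq:main} becomes
\[ \dR_{0,\tau}(K,L)=\big(L^{-d_\tau}+(m-d_\tau)K^{-1}L^{2-d_\tau}\big)(K^{-1}+L^{-1})^{n-d_\tau}, \]
in agreement with \cite[Appendix A]{KV}.

\end{document}
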